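\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\astab}{\operatorname{astab}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Stability of associated primes by counting]
{A counting proof of the polynomial bound for the stability of
associated primes of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a nonzero proper monomial ideal in $r\ge3$ variables,
generated in degrees at most $d$. Trung recently showed that the
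associated primes of $I^n$ do not depend on $n$ once
$n\ge\frac14(4e)^{r-1}d^{r-1}$. We give a short, self-contained
proof of this theorem with a smaller coefficient. It rests on two
applications of the pigeonhole principle to products of generators.
The first bounds the number of factors that must be changed to
lower the exponent of a variable. The second shows that a long
product can be chosen to contain one generator many times.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A monomial lies in the $n$th power of a monomial ideal exactly when
some product of $n$ generators divides it. To pass between
consecutive powers, one would like to insert a factor into such a
product, or to cancel one, without affecting the associated primes.
In this paper we find suitable factors by counting.

Fix a field $\kk$, an integer $r\ge2$, and a nonzero proper monomial
ideal $I$ of $R=\kk[x_1,\ldots,x_r]$. By a \emph{generator} of $I$ we
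always mean a minimal monomial generator, and $d$ denotes the largest
degree of a generator. The sets $\Ass(R/I^n)$ are eventually constant
by a theorem of Brodmann~\cite{Brodmann}. The least $n\ge1$ from
which they are constant is the \emph{index of stability} $\astab(I)$.

An explicit bound for $\astab(I)$ was given by Hoa~\cite{Hoa}, with
an exponent that grows with the number of generators. Heuberger,
Rath, and Rissner~\cite{HRR} improved the part of that bound which
controls the appearance of new primes. Primes may also disappear;
see~\cite{CNQ} for examples in three variables. Hoa's question
whether there is a bound of order $d^r$ was settled by
Trung~\cite[Theorem~1.1]{Trung} as follows.

\begin{theorem}[Trung]\label{thm:main}
One has $\astab(I)=1$ for $r=2$, and
\[
 \astab(I)\le\frac{(4e)^{r-1}}4\,d^{r-1}\qquad\text{for }r\ge3.
\]
\end{theorem}

Our aim is a simpler proof. Throughout the paper,
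\begin{equation}\label{eq:parameters}
 m=r-1,\qquad Q=\binom{2md+m-1}{m},\qquad N=r(Q+d^m-2)+1.
\end{equation}
We deduce Theorem~\ref{thm:main} from the following estimate.

\begin{theorem}\label{thm:explicit}
For every $r\ge2$, one has $\astab(I)\le N$.
\end{theorem}

Since $Q\le\binom{3m-1}{m}d^m$, this lowers the exponential growth
rate of the coefficient in Theorem~\ref{thm:main} from $4e$ to $27/4$.

The proof has two ingredients. Suppose that $v\in I^n$ is a monomial.
Proposition~\ref{prop:exchange} says that a product of $n$ generators
dividing $x_1v$ can be made to divide $v$ by changing at most $Q$
factors. Proposition~\ref{prop:repeat} says that, for $n\ge N$, some
product of $n$ generators dividing $v$ has $Q$ equal factors.
Together they carry a socle monomial from each power $I^n$ with
$n\ge N$ to the next power, and back.

Several ideas come from~\cite{Trung}, although no result of that paper
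is assumed. We follow it in treating the exponent of $x_1$ as a cost
and applying a Steinitz rearrangement to the other $m$ exponents.
Proposition~\ref{prop:exchange} is a counterpart of
\cite[Lemmas~2.10 and~3.10]{Trung}, and our use of it parallels
\cite[Proposition~3.5]{Trung}. The rearrangement itself is obtained by
the method of Grinberg and Sevast'yanov~\cite{GS}. Combining it with
the pigeonhole principle is a standard way to shorten integer
relations; see~\cite{DGS,EHK,EW}. In Proposition~\ref{prop:repeat} we
use the fact that an extremal solution of an integer program has
distinct subsums, an idea of Eisenbrand and Shmonin~\cite{ES}. The
comparison of binomial coefficients there is in the spirit of the
theorem of Eakin and Sathaye~\cite{EaS}.

The simplification has two sources. First,
Proposition~\ref{prop:repeat} takes over the work done in~\cite{Trung}
by the proximity estimates for linear relaxations, the compact faces
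of the Newton polyhedron, and the Burch--Brodmann inequality for the
analytic spread. Second, we rearrange the two sides of a relation
separately and read them in opposite directions. The partial sums
then lie in a simplex instead of a difference body, and their number
is bounded by one binomial coefficient. This saves enough to reach the
coefficient in Theorem~\ref{thm:main} without the refined Steinitz
constant, the Ehrhart polynomial of the root polytope, or the
circuit-based bound \cite[Theorem~1.2]{Trung} in terms of the number
of generators. We do not reprove that second bound, and we do not
decide whether the exponent $r-1$ can be lowered to $r-2$.

Section~\ref{sec:lattice} splits an equality between sums of lattice
points into short equalities. Section~\ref{sec:algebra} contains the
two propositions and the proof of Theorem~\ref{thm:explicit}.
Section~\ref{sec:coefficient} derives Theorem~\ref{thm:main}.

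\section{Lattice points, rearrangements, and equal sums}
\label{sec:lattice}

Write $\NN=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and let $|p|$
be the coordinate sum of a vector $p$. The number $Q$ counts the
points $p\in\NN^m$ with $|p|<2md$. These include the origin and the
unit vectors, so $Q\ge r$.

The first lemma is a form of the Steinitz lemma. Its proof is that
of~\cite{GS}, with one added step to obtain a strict inequality.

\begin{lemma}[Rearrangement]\label{lem:order}
Let $n\ge m$, and let $p_1,\ldots,p_n\in\NN^r$ satisfy $|p_i|=d$.
Assume that their mean $\mu$ has positive first coordinate. Then they
can be ordered so that each vector
\[
 U_k=p_1+\cdots+p_k-(k-m)\mu\qquad(0\le k\le n)
\]
is nonnegative and has positive first coordinate.
\end{lemma}

\begin{proof}
For $k<m$, every order gives $U_k\ge\mu$. For $k=n,n-1,\ldots,m$ in
turn, we decide which vectors occupy the first $k$ positions, in such
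a way that $U_k$ has positive first coordinate and
\begin{equation}\label{eq:invariant}
 U_k=\sum_{i\le k}\theta_ip_i\qquad\text{for some }\theta\in[0,1]^k.
\end{equation}
For $k=n$ we have $U_n=m\mu$, and we take $\theta_i=m/n$.

Suppose this has been done for some $k>m$. Then
$(k-m)\mu=\sum_{i\le k}(1-\theta_i)p_i$, so the polytope
\[
 \Bigl\{\lambda\in[0,1]^k:\sum_{i\le k}\lambda_ip_i=U_k+\mu\Bigr\}
\]
contains the point with coordinates $\theta_i+(1-\theta_i)/(k-m)$.
Let $\lambda$ be a vertex. The vectors $p_i$ with $0<\lambda_i<1$ are
linearly independent, so there are at most $r$ of them. On the other
hand, $|U_k+\mu|=rd$ gives $\sum_i\lambda_i=r$. Hence $\lambda_j=1$
for some $j$, and
\begin{equation}\label{eq:step}
 U_k+\mu-p_j=\sum_{i\le k,\ i\ne j}\lambda_ip_i.
\end{equation}

We can choose $j$ so that this vector has positive first coordinate.
Indeed, if our first choice fails, then the $p_i$ with $i\ne j$ and
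$\lambda_i>0$ lie in $\{0\}\times\RR^m$. Their coefficients sum to
$m$, and at most $m$ of these coefficients are less than one. So one
of them equals one, and we take its index as $j$ instead. The first
coordinate of~\eqref{eq:step} is then that of $U_k+\mu$, which is
positive.

Move $p_j$ to position $k$. The vector~\eqref{eq:step} becomes
$U_{k-1}$, and~\eqref{eq:invariant} holds for $k-1$.
\end{proof}

\begin{lemma}[Splitting equal sums]\label{lem:split}
Let $p_1,\ldots,p_n$ and $q_1,\ldots,q_n$ be points of $\NN^m$ with
$|p_i|,|q_i|\le d$ and $\sum_ip_i=\sum_iq_i$. After reordering the two
lists, one can partition $[n]$ into blocks $B$ of size at most $Q$
such that $\sum_{i\in B}p_i=\sum_{i\in B}q_i$ for each block.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n\le Q$, one block suffices, so let
$n>Q$. Append one coordinate to each point to make its coordinate sum
equal to $d$. The two lists now lie in $\NN^r$ and have the same mean
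$\mu\ne0$. After permuting coordinates, we may assume that the first
coordinate of $\mu$ is positive.

Order both lists by Lemma~\ref{lem:order}, and call the resulting
vectors $U_k$ and $V_k$, respectively. Each of the $Q+1$ vectors
\[
 W_k=U_k+V_{n-k}\qquad(0\le k\le Q)
\]
is nonnegative, has coordinate sum $2md$, and has positive first
coordinate. Deleting that coordinate and rounding the others down
therefore gives a point $p\in\NN^m$ with $|p|<2md$. Two indices $k<l$
must give the same point. The difference
\[
 W_l-W_k=(p_{k+1}+\cdots+p_l)-(q_{n-l+1}+\cdots+q_{n-k})
\]
is integral, so its last $m$ coordinates vanish. Its coordinate sum is
zero, so it is the zero vector. We have found $l-k\le Q$ terms of each
list with equal sums. Make them a block, and apply the induction
hypothesis to the remaining terms.
\end{proof}

\section{Products of generators and stability of associated primes}
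\label{sec:algebra}

For a monomial $u$, let $\deg_1u$ be its exponent of $x_1$, and let
$\bar u$ be the monomial in $x_2,\ldots,x_r$ obtained by setting
$x_1=1$. Thus $u\mid v$ if and only if $\deg_1u\le\deg_1v$ and
$\bar u\mid\bar v$.

\subsection{Exchanging and repeating factors}

\begin{proposition}[Exchange]\label{prop:exchange}
Let $v\in I^n$ be a monomial, and let $g_1,\ldots,g_n$ be generators
of $I$ whose product divides $x_1v$. One can replace at most $Q$ of
these factors by other generators so that the product divides $v$.
\end{proposition}

\begin{proof}
Put $g=g_1\cdots g_n$. We may assume that $g\nmid v$, so that
$\deg_1g=\deg_1v+1$. Choose a product $h=h_1\cdots h_n$ of generators
dividing $v$, and put $w=\gcd(\bar g,\bar h)$. Since $w$ divides both
$\bar g$ and $\bar h$, there are monomials $a_i\mid\bar g_i$ and
$b_i\mid\bar h_i$ with
\[
 a_1\cdots a_n=w=b_1\cdots b_n.
\]
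Apply Lemma~\ref{lem:split} to their exponent vectors, and reorder the
$g_i$ and the $h_i$ accordingly. As $\deg_1h<\deg_1g$, some block $B$
satisfies $\sum_{i\in B}\deg_1h_i<\sum_{i\in B}\deg_1g_i$. Replace
$g_i$ by $h_i$ for $i\in B$, and call the new product $t$. Then
$\deg_1t\le\deg_1v$. Since $\prod_{i\in B}a_i=\prod_{i\in B}b_i$, we
also have
\[
 \bar t=w\prod_{i\notin B}\frac{\bar g_i}{a_i}
         \prod_{i\in B}\frac{\bar h_i}{b_i}.
\]
This divides $w(\bar g/w)(\bar h/w)=\lcm(\bar g,\bar h)$, which
divides $\bar v$. Hence $t\mid v$.
\end{proof}

\begin{proposition}[Repetition]\label{prop:repeat}
If $n\ge N$, then every monomial $v\in I^n$ is divisible by a product
of $n$ generators in which some generator occurs at least $Q$ times.
\end{proposition}

\begin{proof}
Let $f_1,\ldots,f_s$ be the generators of $I$, and write
$f^\beta=\prod_jf_j^{\beta_j}$ for $\beta\in\NN^s$. Order $\NN^s$ by
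the value of $\deg_1f^\beta$, breaking ties lexicographically. This
total order $\prec$ is compatible with addition. Let $\beta$ be the
least vector with $|\beta|=n$ and $f^\beta\mid v$. Put
\[
 c=Q-1,\qquad k=n-rc,\qquad
 A=\{\alpha\in\NN^s:|\alpha|=k,\ \beta-\alpha\in\NN^s\}.
\]
The hypothesis $n\ge N$ says that $k+r>rd^m$; in particular $k\ge1$.

The monomials $\overline{f^\alpha}$ with $\alpha\in A$ are distinct.
For if $\alpha'\prec\alpha$ gave the same monomial, then
$\beta'=\beta-\alpha+\alpha'$ would satisfy $\beta'\prec\beta$,
$|\beta'|=n$, and $f^{\beta'}\mid f^\beta$, against the choice of
$\beta$. These monomials involve $m$ variables and have degree at most
$kd$. Therefore
\begin{equation}\label{eq:few}
 \#A\le\binom{kd+m}{m}\le d^m\binom{k+m}{m}
 <\frac{k+r}{r}\binom{k+m}{m}=\binom{k+r}{r}.
\end{equation}

Suppose that $\beta_j\le c$ for every $j$. List the indices of the
factors of $f^\beta$, with multiplicity, as $j_1\le\cdots\le j_n$. No
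index occurs more than $c$ times, so
\begin{equation}\label{eq:strict}
 j_i<j_{i+c}<j_{i+2c}<\cdots<j_{i+rc}\qquad(1\le i\le k).
\end{equation}
Given integers $0\le t_1\le\cdots\le t_k\le r$, select the entries in
the positions
\[
 1+ct_1<2+ct_2<\cdots<k+ct_k.
\]
They form a multiset whose multiplicity vector lies in $A$. Its $i$th
smallest element is $j_{i+ct_i}$, which determines $t_i$
by~\eqref{eq:strict}. There are $\binom{k+r}{r}$ choices of
$(t_1,\ldots,t_k)$, so $\#A\ge\binom{k+r}{r}$. This
contradicts~\eqref{eq:few}.
\end{proof}

\subsection{From products to stabilization}

Put $\mm=(x_1,\ldots,x_r)$. Every associated prime of a monomial ideal
$J$ is generated by variables and equals $J:u$ for some monomial $u$
\cite[Section~1.3]{HH}. In particular, $\mm\in\Ass(R/J)$ if and only
if $J$ has a \emph{socle monomial}, that is, a monomial $u\notin J$
with $x_iu\in J$ for all $i$.

\begin{proposition}\label{prop:maximal}
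For $n\ge N$, the ideal $\mm$ belongs to $\Ass(R/I^n)$ if and only if
it belongs to $\Ass(R/I^{n+1})$.
\end{proposition}

\begin{proof}
Let $u$ be a socle monomial of $I^n$. By
Proposition~\ref{prop:repeat}, $x_1u$ is divisible by a product $g$ of
$n$ generators in which some generator $f$ occurs at least $Q$ times.
Then $fg$ divides $x_1fu$ and has at least $Q+1$ factors equal to $f$.
If $fu$ were in $I^{n+1}$, Proposition~\ref{prop:exchange} would give
a product of $n+1$ generators that divides $fu$ and still has a factor
$f$. Cancelling it would give $u\in I^n$. Thus $fu\notin I^{n+1}$.
Since $x_ifu\in I^{n+1}$ for all $i$, the monomial $fu$ is a socle
monomial of $I^{n+1}$.

Conversely, let $u$ be a socle monomial of $I^{n+1}$, and choose a
product of $n+1$ generators dividing $x_1u$. For each $i=2,\ldots,r$,
apply Proposition~\ref{prop:exchange} to this same product with
$v=x_iu$. These $m$ exchanges affect at most $mQ$ positions in all,
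and $Q\ge r$ gives $mQ\le r(Q-1)<N$. So some factor $f$ is kept by all
of them. Hence $x_iu\in fI^n$ for every $i\in[r]$. In particular, $f$
divides $\gcd(x_1u,x_2u)=u$. Now $x_i(u/f)\in I^n$ for all $i$, while
$u/f\notin I^n$ because $u\notin I^{n+1}$. Thus $u/f$ is a socle
monomial of $I^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We use the usual monomial localization. Let $P=(x_i:i\in S)$, where
$\varnothing\ne S\subseteq[r]$, and let a subscript $S$ denote the
result of setting $x_j=1$ for all $j\notin S$. Thus $P_S$ is the
homogeneous maximal ideal of $R_S=\kk[x_i:i\in S]$. We have
\[
 P\in\Ass(R/I^n)\quad\Longleftrightarrow\quad P_S\in\Ass(R_S/I_S^n).
\]
Indeed, $I^n:u=P$ for a monomial $u$ implies $I_S^n:u_S=P_S$.
Conversely, $I_S^nR=I^n:y$ when $y$ is a high power of
$\prod_{j\notin S}x_j$, so $I_S^n:u=P_S$ implies $I^n:uy=P$.

If $I_S=R_S$ or $S$ has one element, the condition on the right does
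not depend on $n$. Otherwise $I_S$ is a nonzero proper monomial ideal
in at least two and at most $r$ variables, generated in degrees at
most $d$. The number $N$ is nondecreasing in $r$ and in $d$. Hence
Proposition~\ref{prop:maximal}, applied to $I_S$, shows that the
condition is the same for all $n\ge N$.
\end{proof}

\section{The explicit coefficient}\label{sec:coefficient}

It remains to treat two variables and to estimate $N$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=2$, and write $I=wJ$, where $w$ is the greatest common divisor
of the generators. Then $J$ is either $R$ or $\mm$-primary, so
$\Ass(R/J^n)$ does not depend on $n$. The primes $(x_i)$ with
$x_i\mid w$ are minimal over $I$. The exact sequence
\[
 0\longrightarrow R/J^n\xrightarrow{\ w^n\ }R/I^n
  \longrightarrow R/(w^n)\longrightarrow0
\]
shows that $\Ass(R/I^n)$ consists of these primes and $\Ass(R/J^n)$.
Hence $\astab(I)=1$.

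For $r\ge3$, by Theorem~\ref{thm:explicit} it suffices to check that
$N\le\frac14(4e)^md^m$. If $r=3$, then $Q=8d^2+2d$, and $e>2.7$ gives
\[
 N=27d^2+6d-5=29d^2-(d-1)^2-(d-2)^2<4e^2d^2.
\]

Let $r\ge4$, and put $b_m=\binom{3m-1}{m}$ and $c_m=(m+1)(b_m+1)$.
Then
\[
 Q=\frac1{m!}\prod_{i=0}^{m-1}(2md+i)\le b_md^m,
 \qquad\text{so}\qquad N\le c_md^m.
\]
We have $c_3=228<10^3/4$. Moreover,
\[
 \frac{b_{m+1}}{b_m}
 =\frac32\cdot\frac{3m+1}{2m+1}\cdot\frac{3m+2}{m+1}<\frac{27}4,
\]
so $c_{m+1}/c_m<\frac54\cdot\frac{27}4<10$ for $m\ge3$. By induction,
$c_m<10^m/4<(4e)^m/4$.
\end{proof}

\end{document}
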